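\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\w}{\omega}
\newcommand{\s}{\mathfrak s}
\newcommand{\hM}{\widehat M}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{Im}

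\title[Entire curves for arbitrary symplectic forms]
{Entire curves for arbitrary symplectic forms\\ on surface bundles over tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every symplectic form on a positive genus surface bundle over the torus is non-hyperbolic. In fact, for each tame almost complex structure the universal cover contains a properly embedded holomorphic copy of $\C$. No relation between the form and the bundle is assumed, so the result applies to all symplectic forms on $T^4$ and on the Kodaira--Thurston manifold. The proof combines Seiberg--Witten wall crossing with Poincar\'e recurrence.
\end{abstract}

\maketitle

\section{Introduction}

An \textbf{entire curve} in an almost complex manifold $(X,J)$ is a nonconstant $J$-holomorphic map $\C\to X$, and $J$ is \textbf{hyperbolic} when there is no such map. We are interested in symplectic forms that force entire curves to exist, and we use the terminology of \cite{Ngu}.

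\begin{definition}
A symplectic manifold $(X,\w)$ is \textbf{non-hyperbolic} if no almost complex structure tamed by $\w$ is hyperbolic.
\end{definition}

Rational curves supply many examples. Bangert found one in which there are no rational curves at all.

\begin{theorem}[Bangert \cite{Ban}]
The torus $T^{2n}$ with its standard symplectic form is non-hyperbolic.
\end{theorem}

Gromov \cite{Gro} suggested that such curves might do for $T^4$ what rational curves do for $\C\mathbb P^2$, namely show that every symplectic form is standard. For this purpose one needs curves for a form about which nothing is known in advance. The extensions of Bangert's theorem that we know of all begin with geometric information about the form. Cattalani \cite{Cat} and Fuchs--Yang \cite{FY} treat split forms on certain products $X\times T^2$. Nguyen \cite{Ngu} treats surface bundles over $T^2$ whose form is the sum of a symplectic pair compatible with the bundle. This gives invariant forms on all $T^2$-bundles over $T^2$ except those of type $\Nil^4$. Liu--Yang--You \cite[Theorem D]{LYY} treat invariant forms on nilmanifolds of every dimension, which settles the $\Nil^4$ case conjectured in \cite{Ngu}.

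\subsection{Main theorem}
We remove the hypothesis on the form from the main theorem of \cite{Ngu}, and we obtain an embedded curve.

\begin{theorem}\label{thm:main}
Let $M$ be the total space of a bundle of closed connected surfaces
\[
\Sigma_g\to M\to T^2,\qquad g\ge1 .
\]
Let $\w$ be any symplectic form on $M$ and let $J$ be tamed by $\w$. Then the universal cover of $M$ contains a properly embedded $J$-holomorphic curve biholomorphic to $\C$. In particular, $(M,\w)$ is non-hyperbolic.
\end{theorem}

For $g\ge2$ this is a short consequence of Taubes' work, because the canonical class or its double is represented by holomorphic tori. The difficulty lies in $g=1$, where the canonical class is torsion and there may be no closed holomorphic curves. We reduce that case to the following statement.

\begin{theorem}\label{thm:cyl}
Let $M$ be the mapping torus of a matrix in $\SL_3(\Z)$ acting on $T^3$. Let $\w$ be a symplectic form on $M$ with torsion canonical class, and let $J$ be tamed by $\w$. Then the infinite cyclic cover $T^3\times\R$ contains a properly embedded, $\pi_1$-injective $J$-holomorphic curve which is biholomorphic to $\C$, to $\C^*$, or to an elliptic curve.
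\end{theorem}

Here is the idea. We cap off a long piece of $T^3\times\R$ to obtain $T^2\times S^2$. We extend $\w$ over the caps only as a closed form, which needs nothing beyond its cohomology class. Wall crossing still gives solutions of the Seiberg--Witten equations, and the errors made in the caps are small compared with the length of the piece. Averaging over translations, we obtain a random holomorphic cycle in $T^3\times\R$ whose mean area per period is at most $\frac12\int_M\w^2$. This is exactly the value at which the cycle, once closed up in a finite cover, has self-intersection zero. Recurrence and the adjunction formula then determine its topology.

The estimates in Section~\ref{sec:caps} are modelled on those of Taubes \cite{Tau}, who also used the equations with forms that are not everywhere symplectic \cite{Tau99}. Compactifying a large part of a covering space goes back to \cite{Ban}. For invariant measures built from long holomorphic curves in a different setting, see \cite{Pra}.

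\subsection{Applications}
Every closed four-dimensional nilmanifold is a $T^2$-bundle over $T^2$. So the following is a special case of Theorem~\ref{thm:main}. It answers \cite[Question 1]{Cat} in dimension four with no invariance assumption.

\begin{corollary}
Every symplectic form on $T^4$, on the Kodaira--Thurston manifold, or on any other closed four-dimensional nilmanifold is non-hyperbolic.
\end{corollary}

Together with standard Seiberg--Witten theory, our theorem restricts the four-manifolds on which a tame hyperbolic structure can exist.

\begin{corollary}\label{cor:kod}
Let $(M,\w)$ be a closed connected symplectic $4$-manifold with a tame hyperbolic almost complex structure. Then $M$ is minimal, and one of the following holds.
\begin{enumerate}[(i)]
\item $M$ is of general type.
\item The canonical class is torsion, $M$ is not a rational homology Enriques surface, and $M$ is not finitely covered by a $T^2$-bundle over $T^2$.
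\end{enumerate}
\end{corollary}

Case (i) occurs, for example for compact ball quotients. As far as we know, the K3 surface is the only known manifold with the topology described in (ii). We do not settle that case; see Conjecture~\ref{conj}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the results we quote. Section~\ref{sec:caps} constructs approximate curves from the Seiberg--Witten equations. Section~\ref{sec:rec} passes to the limit and proves Theorem~\ref{thm:cyl}. Theorem~\ref{thm:main} and Corollary~\ref{cor:kod} are proved in Section~\ref{sec:bundles}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Holomorphic cycles}
Let $J$ be tamed by $\w$ on a $4$-manifold $X$, and put $K=-c_1(TX,J)$. Write $\w_J$ for the $J$-invariant part of $\w$. We use the metric $g_J=\w_J(\cdot,J\cdot)$. The self-dual $2$-forms are spanned by $\w_J$ and the $J$-anti-invariant forms, so $\w$ is self-dual. The area of a holomorphic curve is the integral of $\w$ over it.

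A \textbf{$J$-holomorphic cycle} is a locally finite sum $C=\sum m_iC_i$ with positive integer coefficients. Here the $C_i$ are distinct, and each is the image of a connected Riemann surface under a proper $J$-holomorphic map which is an embedding off a discrete set. We regard cycles as currents, and a $2$-form $\Theta$ as the current $\eta\mapsto\int\Theta\wedge\eta$. A cycle is \textbf{dual} to the class of a closed form if the two currents agree on closed compactly supported forms.

\begin{theorem}[\cite{RT,DSS}; see also {\cite[Section 4]{DW}}]\label{thm:reg}
Suppose that a locally integral $2$-current in $X$ has no boundary, and that almost all of its tangent planes are complex lines with the complex orientation. Then it is a $J$-holomorphic cycle.
\end{theorem}

If $X$ is closed and the domain of $C_i$ has genus $g_i$, then $C_i^2+K\cdot C_i\ge 2g_i-2$, with equality exactly when $C_i$ is embedded. For $i\ne j$ we have $C_i\cdot C_j\ge0$, with equality exactly when the curves are disjoint \cite[Section 2.6]{MS}.

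\begin{lemma}\label{lem:tori}
Let $X$ be closed and without $J$-holomorphic spheres, and let $C$ be a $J$-holomorphic cycle.
\begin{enumerate}[(i)]
\item If $K$ is torsion, then $C^2\ge0$. If also $C^2=0$, the support of $C$ is a disjoint union of embedded tori.
\item If $K^2=0$ and $C$ is dual to $nK$ with $n>0$, then every $C_i$ is an embedded torus.
\item If $X$ is aspherical, every $J$-holomorphic torus in $X$ is $\pi_1$-injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $g_i\ge1$, we have $C_i^2+K\cdot C_i\ge0$, and (i) follows. In (ii),
\[
nK\cdot C_i\ge m_iC_i^2\ge -m_iK\cdot C_i ,
\]
so $K\cdot C_i\ge0$. As $\sum m_iK\cdot C_i=nK^2=0$, all $K\cdot C_i$ vanish. The display then gives $C_i^2=0$, so $C_i$ is an embedded torus. In (iii) the group $\pi_1(X)$ is torsion-free. A torus that is not $\pi_1$-injective has cyclic image in $\pi_1(X)$. It is then homotopic to a map through a circle and has zero area, which is impossible.
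\end{proof}

\subsection{Limits of vortices}
Let $a$ be a unitary connection on a Hermitian line bundle $E$, and let $\alpha$ be a section. For $r>0$ set
\begin{align*}
e_r(a,\alpha)&=|\nabla_a\alpha|^2+r^{-1}|F_a|^2+r(1-|\alpha|^2)^2,\\
2\pi\,\Theta(a,\alpha)&=iF_a+d\im(\bar\alpha\nabla_a\alpha)
=(1-|\alpha|^2)\,iF_a+\im(\overline{\nabla_a\alpha}\wedge\nabla_a\alpha).
\end{align*}
The form $\Theta$ is closed, represents $c_1(E)$, and is bounded pointwise by a constant times $e_r$.

\begin{theorem}[Parise--Pigati--Stern {\cite[Theorem 1.2(i)]{PPS}}]\label{thm:pps}
Fix a Hermitian line bundle on a closed oriented Riemannian manifold. Let $(a_r,\alpha_r)$, $r\to\infty$, be smooth pairs with $|\alpha_r|\le1$ and $\int e_r(a_r,\alpha_r)$ bounded. Then a subsequence of $\Theta(a_r,\alpha_r)$ converges as currents to an integral cycle of codimension two.
\end{theorem}

We need a local version.

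\begin{lemma}\label{lem:local}
Let $(a_r,\alpha_r)$, $r\to\infty$, be smooth pairs on a closed $4$-ball $B$, with $|\alpha_r|^2\le1+O(1/r)$ and $\int_Be_r$ bounded. Then any limit of $\Theta(a_r,\alpha_r)$ is a locally integral current in the interior of $B$.
\end{lemma}

\begin{proof}
Dividing $\alpha_r$ by a constant $1+O(1/r)$ keeps the energy bounded and does not change the limit. So assume $|\alpha_r|\le1$. Take a fold map $S^4\to B$ which is a diffeomorphism on each closed hemisphere. Smooth it within distance $\delta$ of the equator, keeping its derivative bounded independently of $\delta$. If $\delta=\delta_r\to0$ fast enough, the pulled-back pairs have bounded energy on the trivial bundle over $S^4$. Since $\Theta$ commutes with pullback, Theorem~\ref{thm:pps} gives the claim.
\end{proof}

\subsection{Seiberg--Witten invariants}
We use the conventions of \cite{KM}. Let $Z$ be a closed oriented Riemannian $4$-manifold with a spin$^c$ structure $\s$. For a spin$^c$ connection $A$, let $F$ be half the curvature of the induced connection on $\det S^+$. Thus $iF$ represents $\pi c_1(\s)$. Given $r>0$ and a real self-dual form $\mu$, the equations are
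\begin{equation}\label{eq:sw}
D_A\psi=0,\qquad \rho\Bigl(F^++\frac{ir}4\mu\Bigr)=r(\psi\psi^*)_0 .
\end{equation}
By the Weitzenb\"ock formula, a solution satisfies
\begin{equation}\label{eq:W}
\nabla_A^*\nabla_A\psi+\frac{\mathrm{scal}}4\psi+\frac r2|\psi|^2\psi-\frac r4\rho(i\mu)\psi=0 .
\end{equation}

Suppose $b^+=1$. Fix a component of the cone of classes of positive square, and let $h$ be a self-dual harmonic form whose class lies in it. The sign of
\begin{equation}\label{eq:chamber}
\int_Z\frac r4\,\mu\wedge h-\pi\,c_1(\s)\cdot[h]
\end{equation}
divides the choices of metric and perturbation into two chambers, with invariants $\SW^\pm(\s)$. If the invariant of a chamber is nonzero, then \eqref{eq:sw} has a solution for every choice in that chamber. When $b^+>1$, both symbols denote the usual invariant.

\begin{theorem}[Wall crossing, see \cite{LL}]\label{thm:wall}
Let $b^+=1$ and $c_1(\s)^2\ge2\chi(Z)+3\sigma(Z)$. If $b_1=0$, then $\SW^+(\s)-\SW^-(\s)=\pm1$. If $b_1=2$ and $\gamma_1,\gamma_2$ is a basis of $H^1(Z;\Z)$, then
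\[
\SW^+(\s)-\SW^-(\s)=\pm\tfrac12\langle c_1(\s)\cup\gamma_1\cup\gamma_2,[Z]\rangle .
\]
\end{theorem}

An almost complex structure $J$ determines a spin$^c$ structure $\s_J$ with $S^+=\C\oplus K^{-1}$, on which $\rho(i\w_J)=\mathrm{diag}(2,-2)$. On a closed symplectic manifold we use the component of the cone containing $[\w]$. We write $\SW^\pm(\gamma)$ for the invariants of $\s_J\otimes E$, where $c_1(E)=\gamma$. The first Chern class of this structure is $2\gamma-K$, and conjugation gives $\SW^-(\gamma)=\pm\SW^+(K-\gamma)$.

\begin{theorem}[Taubes \cite{Tau}]\label{thm:taubes}
On a closed symplectic $4$-manifold, $\SW^+(0)=\pm1$. If $\SW^+(\gamma)\ne0$, then for every tame $J$ there is a $J$-holomorphic cycle dual to $\gamma$. In particular $\gamma\cdot[\w]\ge0$.
\end{theorem}

Taubes works with compatible $J$. The extension to tame $J$ is well known, and it also follows from our estimates (Remark~\ref{rem:tame}).

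\section{Caps and approximate curves}\label{sec:caps}

In this section and the next, $(M,\w,J)$ is as in Theorem~\ref{thm:cyl}. The conclusion of that theorem concerns only $J$, and taming is an open condition. After perturbing and rescaling $\w$, we may therefore assume that $[\w]$ is integral. Write
\[
\hM=T^3\times\R,\qquad \tau(x,s)=(\Phi x,s+1),\qquad M_n=\hM/\tau^n,\qquad V=\int_M\w^2 ,
\]
where $\Phi\in\SL_3(\Z)$ and $M=M_1$. Fix a smooth function $f(s)\ge0$ supported in $(-1,1)$ whose integer translates $f_j(s)=f(s-j)$ sum to $1$.

A class in $H^2(M_n;\R)$ that vanishes on the fiber $T^3$ has a representative supported near any chosen fiber, so its square is zero. This has two consequences. First, $[\w]|_{T^3}\ne0$. Second, for $\gamma\in H^2(M_n;\R)$,
\begin{equation}\label{eq:square}
\gamma|_{T^3}=[\w]|_{T^3}\quad\Longrightarrow\quad \gamma^2=2\gamma\cdot[\w]-nV .
\end{equation}

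The aim of this section is the following proposition. The letter $c$, and the constants implicit in $O(\cdot)$, depend only on $(M,\w,J)$ and on fixed auxiliary choices.

\begin{proposition}\label{prop:approx}
Let $r$ be a large integer, $N=r^3$ and $P=T^3\times[2,N-2]$. There are a Hermitian line bundle $E\to P$ with $c_1(E)=[\w]$ in $H^2(P;\R)$, and a pair $(a,\alpha)$ on $E$ with $|\alpha|^2\le1+c/r$, such that the following hold for $\Theta=\Theta(a,\alpha)$.
\begin{enumerate}[(i)]
\item $\int_Pe_r(a,\alpha)\le cN$.
\item $\Theta^+=\varphi\,\w_J+R$, where $\varphi\ge0$ and $\int_P|R|\le cNr^{-1/2}$.
\item $\sum_{j=3}^{N-3}\int_Pf_j\,\Theta\wedge\w\le N\bigl(\tfrac12V+cr^{-1/2}\bigr)$.
\end{enumerate}
\end{proposition}

\subsection{The capped manifold}
Choose linear coordinates $(x_1,x_2,z)$ on $T^3=T^2\times S^1$ in which $[\w]|_{T^3}=k[dx_1\wedge dx_2]$ with $k\ge1$. As $\Phi$ preserves this class, it has the form
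\[
\Phi(p,z)=(\Phi_0p,\ z+\phi(p)),\qquad \Phi_0\in\SL_2(\Z),
\]
with $\phi$ linear. Hence $\Phi$ extends to a diffeomorphism of $T^2\times D^2$. The class $[\w]|_{T^3}$ also extends over $T^2\times D^2$.

Attach $T^2\times D^2$ to the boundary of $\{s\ge0\}$. Fix an extension of $g_J$ over this cap, and an extension of $\w$ as a closed form. Do the same for $\{s\le0\}$. Now close up the \textbf{neck} $T^3\times[0,N]$, using the first cap at $s=0$ and the $\tau^N$-translate of the second cap at $s=N$. We obtain a Riemannian manifold $Z\cong T^2\times S^2$, oriented by $\w^2$ on the neck, with a closed $2$-form $\Omega$ that equals $\w$ on the neck. The geometry of the caps is independent of $N$. We do not ask that $\Omega$ be symplectic on them.

Let $\sigma_T,\sigma_S\in H^2(Z;\Z)$ be the generators pulled back from $T^2$ and $S^2$, with $\sigma_T=[dx_1\wedge dx_2]$ and $\sigma_T\cdot\sigma_S=1$. Then
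\[
[\Omega]=k\sigma_T+\lambda\sigma_S,\qquad 2k\lambda=\int_Z\Omega^2=NV+O(1).
\]
Let $\s$ be the spin$^c$ structure with $c_1(\s)=2k\sigma_T+2\sigma_S$. It satisfies
\begin{equation}\label{eq:c1}
c_1(\s)^2=8k>0,\qquad c_1(\s)\cdot[\Omega]=NV+O(1).
\end{equation}
Let $\mu$ be $\w_J$ times a cutoff function with values in $[0,1]$, which is supported in the neck and equals $1$ for $1\le s\le N-1$.

\begin{lemma}\label{lem:exist}
For large $r$ and $N=r^3$, the equations \eqref{eq:sw} have a solution on $Z$.
\end{lemma}

\begin{proof}
Use the component of the positive cone containing $\sigma_T+\sigma_S$. It contains $c_1(\s)$ and, for large $N$, also $[\Omega]$. A product metric of positive scalar curvature with zero perturbation lies in the negative chamber. It admits no irreducible solutions, so $\SW^-(\s)=0$. By Theorem~\ref{thm:wall},
\[
\SW^+(\s)=\pm\tfrac12c_1(\s)\cdot\sigma_T=\pm1 .
\]

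It remains to show that our metric and perturbation lie in the positive chamber. Write $\Omega=h+h'+d\eta$, where $h$ and $h'$ are harmonic and are self-dual and anti-self-dual respectively. The form $\Omega^-=h'+d^-\eta$ is supported in the caps. In $L^2$ norms, therefore,
\[
\|\Omega-h\|^2=\|h'\|^2+2\|d^-\eta\|^2\le2\|\Omega^-\|^2\le c .
\]
So $[h]\cdot[\Omega]=\|h\|^2>0$, and $[h]$ lies in the chosen component. Moreover
\[
\int_Z\mu\wedge h=\int_Z\mu\wedge\Omega+O(\sqrt N)=2N\vol(M)+O(\sqrt N).
\]
On the other hand, $2[\Omega]-c_1(\s)=2(\lambda-1)\sigma_S$ pairs positively with $[h]$. Hence
\[
c_1(\s)\cdot[h]\le2\|h\|^2\le2\|\Omega\|^2\le cN .
\]
Thus \eqref{eq:chamber} is positive for large $r$.
\end{proof}

\subsection{Estimates}
Let $(A,\psi)$ be a solution given by Lemma~\ref{lem:exist}. On the neck, $\s=\s_J\otimes E$ for a line bundle $E$. Since $K$ is torsion, $c_1(E)=k\sigma_T=[\w]$ in the real cohomology of the neck. Write $\psi=(\alpha,\beta)$, with $\alpha$ a section of $E$ and $\beta$ a section of $E\otimes K^{-1}$.

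On $M$ there is a unique spin$^c$ connection $A_0$ for $\s_J$ whose Dirac operator kills the section $(1,0)$. Indeed, Clifford multiplication on $(1,0)$ is a real isomorphism $iT^*M\to S^-$. Write $A=A_0\otimes a$. Then $F=F_a+F_0$, where $F_0$ is pulled back from $M$, and $\int_MF_0\wedge\w=0$ because $K$ is torsion.

Let $\nabla$ be the direct sum connection on $E\oplus(E\otimes K^{-1})$ given by $a$ and a fixed unitary connection on $K^{-1}\to M$. Then $\nabla_A-\nabla$ is a fixed tensor pulled back from $M$. For $1\le s\le N-1$, the equations \eqref{eq:sw} give
\begin{gather}
|\bar\partial_a\alpha|\le c\,(|\nabla\beta|+|\beta|),\label{eq:dirac}\\
iF^+=\frac r4\bigl(1-|\alpha|^2+|\beta|^2\bigr)\w_J+G,\qquad |G|\le cr|\alpha||\beta|,\label{eq:curv}
\end{gather}
where $G$ is anti-invariant.

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
The steps are as follows.
\begin{enumerate}[(1)]
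\item Crude bounds show that the caps carry a negligible part of $\int iF\wedge\Omega$.
\item This controls the energy of $\psi$ and shows that $\beta$ is small.
\item We deduce the three stated properties.
\end{enumerate}
Note that $Z\setminus P$ has bounded volume, and that $r\sqrt N=Nr^{-1/2}$.

\smallskip
\textbf{(1)} The operator norm of $\rho(i\mu)$ is at most $2$, and the scalar curvature is bounded independently of $N$. The maximum principle applied to \eqref{eq:W} gives $|\psi|^2\le1+c/r$. Hence $|F^+|\le cr$ on $Z$. Since $\|F^+\|^2-\|F^-\|^2=\pi^2c_1(\s)^2>0$, we have
\begin{equation}\label{eq:F}
\|F\|^2\le2\|F^+\|^2\le cr^2N .
\end{equation}
Let $\xi\colon Z\to[0,1]$ be supported in the neck and equal to $1$ outside a set of bounded volume. By \eqref{eq:c1}, \eqref{eq:F} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:area}
\int_Z\xi\,iF\wedge\w=\pi c_1(\s)\cdot[\Omega]+O(r\sqrt N)=\pi NV+O(Nr^{-1/2}).
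\end{equation}

\smallskip
\textbf{(2)} Put
\[
\mathcal E=\int_Z\Bigl(|\nabla_A\psi|^2+\frac r2(1-|\psi|^2)^2\Bigr).
\]
Pair \eqref{eq:W} with $\psi$, integrate, and use $t-t^2=(1-t)-(1-t)^2$ with $t=|\psi|^2$. This gives the first inequality below, and \eqref{eq:curv} gives the second:
\[
\mathcal E\le cN+\frac r2\int_Z(1-|\psi|^2)\le cN+\int_PiF\wedge\w_J .
\]
The difference $iF\wedge(\w_J-\w)=G\wedge(\w_J-\w)$ is bounded by $cr|\beta|$. So \eqref{eq:area}, with $\xi$ the indicator function of $P$, yields
\begin{equation}\label{eq:E1}
\mathcal E\le cN+c\sqrt N\,\|r\beta\|_{L^2(P)} .
\end{equation}
For $1\le s\le N-1$, the second component of \eqref{eq:W} reads
\[
\nabla^*\nabla\beta+\frac r2(1+|\psi|^2)\beta=O(1+|\nabla_A\psi|).
\]
Take a cutoff $\zeta$ supported in this region, equal to $1$ on $P$, and with bounded derivatives. Pair the equation with $r\zeta^2\beta$ and integrate. The term containing derivatives of $\zeta$ is $\frac r2\int|\beta|^2\Delta(\zeta^2)=O(r)$. We obtain
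\[
\int\zeta^2\Bigl(r|\nabla\beta|^2+\frac{r^2}2|\beta|^2\Bigr)\le cr+c\int\zeta^2(1+|\nabla_A\psi|)\,r|\beta| .
\]
Absorbing $r|\beta|$ into the left side gives
\begin{equation}\label{eq:E2}
\int_P\bigl(r|\nabla\beta|^2+r^2|\beta|^2\bigr)\le c\,(N+\mathcal E).
\end{equation}
By \eqref{eq:E1} and \eqref{eq:E2}, $\mathcal E\le cN+c\sqrt{N(N+\mathcal E)}$, and so $\mathcal E\le cN$. Using \eqref{eq:dirac} and \eqref{eq:E2} again, we conclude that
\begin{equation}\label{eq:all}
\int_P\Bigl(|\nabla_a\alpha|^2+r(1-|\alpha|^2)^2+r^2|\beta|^2+r|\bar\partial_a\alpha|^2\Bigr)\le cN .
\end{equation}

\smallskip
\textbf{(3)} By \eqref{eq:curv} and \eqref{eq:all}, $\int_P|F^+|^2\le crN$. The rest of $Z$ contributes at most $cr^2$. The first inequality of \eqref{eq:F} now gives $\int_P|F_a|^2\le crN$, which proves (i).

For (ii), use the second expression for $\Theta$. By \eqref{eq:curv},
\[
(1-|\alpha|^2)\,iF_a^+=\frac r4(1-|\alpha|^2)^2\w_J+O\bigl(\,\bigl|1-|\alpha|^2\bigr|\,(1+r|\beta|)\bigr).
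\]
The form $\im(\overline{\nabla_a\alpha}\wedge\nabla_a\alpha)$ differs by $O(|\bar\partial_a\alpha||\nabla_a\alpha|)$ from the nonnegative $(1,1)$-form $i\,\partial_a\alpha\wedge\overline{\partial_a\alpha}$. The self-dual part of the latter is a nonnegative multiple of $\w_J$. By \eqref{eq:all} and Cauchy--Schwarz, both error terms have integral at most $cNr^{-1/2}$.

For (iii), take $\xi=\sum_{j=3}^{N-3}f_j$ and use the first expression for $\Theta$. Each $\int f_jF_0\wedge\w$ equals $\int_MF_0\wedge\w=0$. By Stokes' theorem, the exact term contributes $O(\|\nabla_a\alpha\|_{L^2(P)})=O(\sqrt N)$, because $d\xi$ is supported in a set of bounded volume. So (iii) follows from \eqref{eq:area}.
\end{proof}

\section{Entire curves from recurrence}\label{sec:rec}

\subsection{A random holomorphic cycle}
Proposition~\ref{prop:approx} bounds the energy only on average along the neck. We therefore look at the neck from a random point.

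\begin{proposition}\label{prop:random}
There are a Polish space $\Y$, a homeomorphism $\theta$ of $\Y$, a $\theta$-invariant Borel probability measure $\Prob$, and a weakly continuous map $y\mapsto C_y$ to the $J$-holomorphic cycles in $\hM$, with the following properties.
\begin{enumerate}[(i)]
\item $C_{\theta y}=\tau^{-1}C_y$.
\item Every $C_y$ is dual to $[\w]$. In particular it is nonzero.
\item The function $w(y)=\langle C_y,f\w\rangle\ge0$ satisfies $\int w\,d\Prob\le\frac12V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider pairs $(\Theta,\nu)$, where $\nu$ is a Radon measure on $\hM$ and $\Theta$ is a $2$-current whose mass measure is at most $\nu$. With the topology of weak convergence, these form a Polish space. A set on which the measures $\nu$ are locally uniformly bounded is precompact. Let $\theta$ be pullback by $\tau$.

For each large $r$, Proposition~\ref{prop:approx} gives a pair
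\[
y_r=\bigl(\Theta,\ c\,(e_r+r^{1/2}|R|)\,d\vol\bigr),
\]
extended by zero outside $P$. Its measure has total mass $O(N)$. Let $\Prob_r$ be the uniform probability measure on the translates $\theta^jy_r$ with $r\le j\le N-r$. For each $l\ge1$, the $\Prob_r$-mean of $\nu(\{|s|\le l\})$ is at most $cl$. By Markov's inequality the family $\Prob_r$ is tight. A subsequence converges to a probability measure $\Prob$, which is $\theta$-invariant because $N-2r\to\infty$. Let $\Y$ be its support.

A point $y\in\Y$ is the limit of a sequence $\theta^{j_r}y_r$, with $r\to\infty$ and $r\le j_r\le N-r$. The corresponding translates of $P$ exhaust $\hM$. Along this sequence, $e_r$ is locally bounded in $L^1$ and $R\to0$ locally in $L^1$. So the current $C_y$ of $y$ is closed, and it is locally integral by Lemma~\ref{lem:local}. By Proposition~\ref{prop:approx}(ii), it vanishes on anti-invariant forms and is nonnegative on nonnegative multiples of $\w_J$. Its tangent planes are therefore positively oriented complex lines, and Theorem~\ref{thm:reg} shows that it is a $J$-holomorphic cycle. Each approximating form represents $[\w]$ on its domain, so $C_y$ is dual to $[\w]$.

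Finally, $w=\langle\Theta,f\w\rangle$ is a continuous function on the space of all pairs. For the pair $y_r$ we have $\Theta\wedge\w\ge-c|R|\,d\vol$. Parts (ii) and (iii) of Proposition~\ref{prop:approx} then give
\[
\int\max(w,0)\,d\Prob_r\le\tfrac12V+o(1).
\]
The integrand is continuous and nonnegative, so the bound passes to $\Prob$.
\end{proof}

\begin{remark}\label{rem:tame}
The same arguments prove Theorem~\ref{thm:taubes} for tame $J$ on a closed symplectic manifold $X$. Take $Z=P=X$, $\mu=\w_J$ and $\Omega=h=\w$, omit the cutoffs, and let the constants depend on $\gamma$. For large $r$ the perturbation lies in the positive chamber. The estimates bound $\int e_r$ and show that $R\to0$ in $L^1$. As above, a limit of the forms $\Theta$ is a $J$-holomorphic cycle dual to $\gamma$.
\end{remark}

\subsection{Closing up}
A \textbf{collar} consists of an interval $I=[s_0,s_1]\subset(0,1)$ with rational endpoints, positive integers $m_1,\dots,m_p$, and a smooth embedding
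\[
u=(u_1,\dots,u_p)\colon\ \coprod_{i=1}^pS^1\times I\longrightarrow T^3\times I
\]
which preserves the coordinate $s$ and on which $\w$ is positive. A cycle \textbf{has} this collar if it equals $\sum m_i\,u_i(S^1\times I)$ over the interior of $I$. Every $C_y$ has a collar. Indeed, its singular points are locally finite, so by Sard's theorem some level in $(0,1)$ misses them and is transverse to the curve. By properness the same holds for all nearby levels.

Fix $I$ and the $m_i$, and fix a cutoff $\vartheta\colon I\to[0,1]$ equal to $0$ near $s_0$ and $1$ near $s_1$. For nearby embeddings $u,u'$, the affine structure of $T^3$ lets us form
\[
u''=(1-\vartheta)u'+\vartheta u .
\]
Every collar has a $C^\infty$-neighborhood $\V$ such that, for all $u,u'\in\V$, the map $u''$ is again a collar and
\begin{equation}\label{eq:small}
\Bigl|\sum_im_i\Bigl(\int (u_i'')^*\w-\int u_i^*\w\Bigr)\Bigr|<\frac18 .
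\end{equation}
By separability, countably many such open sets $\V$ cover all collars. Let $B_\V$ be the set of $y\in\Y$ for which $C_y$ has a collar in $\V$. It is the projection of a closed subset of the Polish space $\Y\times\V$. Hence it is analytic, and so $\Prob$-measurable \cite[Theorem 21.10]{Kec}. The countably many sets $B_\V$ cover $\Y$.

Suppose $y$ and $\theta^ny$ lie in $B_\V$, where $n\ge1$. Let $u,u'\in\V$ be collars of $C_y$ and $\tau^{-n}C_y$. The \textbf{closed-up cycle} in $M_n$ is equal to $C_y$ over $[s_1,s_0+n]$ and to $\sum m_i\,u_i''(S^1\times I)$ over $I$. We call $T^3\times I\subset M_n$ the \textbf{seam}. Write $\A_n(y)$ for the area of $C_y$ over $(s_0,s_0+n]$, counted with multiplicity.

\begin{lemma}\label{lem:close}
The closed-up cycle is holomorphic for an $\w$-tame structure $J'$ on $M_n$ which equals $J$ outside the seam. Its self-intersection number $q_n(y)$ is a nonnegative integer, and
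\begin{equation}\label{eq:q}
\bigl|\,q_n(y)-(2\A_n(y)-nV)\,\bigr|<\tfrac14 .
\end{equation}
If $q_n(y)=0$, its support is a disjoint union of embedded $\pi_1$-injective tori.
\end{lemma}

\begin{proof}
The image of $u''$ is an embedded symplectic surface, and it is $J$-holomorphic near its boundary. The space of tame complex structures on a symplectic vector space that preserve a given symplectic plane is nonempty and contractible. So $J$ can be modified in the interior of the seam to make this surface holomorphic.

The manifold $M_n$ is aspherical, so it has no $J'$-holomorphic spheres. The canonical class of $J'$ is that of $\w$, which is torsion. Lemma~\ref{lem:tori} gives $q_n(y)\ge0$ and the last assertion.

Let $\gamma$ be the Poincar\'e dual of the closed-up cycle. Its restriction to a fiber is determined by pairing with closed forms supported away from the seam. By Proposition~\ref{prop:random}(ii), this restriction is $[\w]|_{T^3}$. By \eqref{eq:small}, $\gamma\cdot[\w]$ is within $\frac18$ of $\A_n(y)$. Now \eqref{eq:q} follows from \eqref{eq:square}.
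\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyl}]
We first find a cycle that closes up with self-intersection zero over arbitrarily long intervals. We then determine the topology and the conformal type of its components.

\smallskip
\textbf{(1)} By Birkhoff's theorem, the averages $\frac1n\sum_{j=0}^{n-1}w(\theta^jy)$ converge almost everywhere to an invariant function $w^*$ with $\int w^*d\Prob\le\frac12V$. Hence $\{w^*\le\frac12V\}$ has positive measure. Choose $\V$ so that
\[
B=B_\V\cap\{w^*\le\tfrac12V\}
\]
has positive measure. Since $w\ge0$ and $\sum f_j=1$, we have $\A_n(y)/n\to w^*(y)$ almost everywhere.

Almost every $y\in B$ returns to $B$ with positive frequency in both time directions. Denote its return times by $\dots<n_{-1}<n_0=0<n_1<\dots$, so that $n_l=O(|l|)$. The first return map $\theta_B(y)=\theta^{n_1}y$ preserves the restriction of $\Prob$ to $B$. Put $q(y)=q_{n_1}(y)$. This function is measurable, since by \eqref{eq:q} it is the integer nearest to $2\A_{n_1}(y)-n_1V$.

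The quantity $2\A_n-nV$ is additive over consecutive intervals, and three errors of size less than $\frac14$ cannot add up to a nonzero integer. So the integers $q_n$ are additive over consecutive returns. Therefore
\[
0\le\frac1l\sum_{i=0}^{l-1}q(\theta_B^iy)=\frac{q_{n_l}(y)}l
\le\frac{n_l}l\Bigl(\frac{2\A_{n_l}(y)}{n_l}-V\Bigr)+\frac1{4l}.
\]
As $l\to\infty$, the bracket tends to $2w^*(y)-V\le0$, while $n_l/l$ stays bounded. Birkhoff's theorem for $\theta_B$ and the function $\min(q,1)$ now shows that $q=0$ almost everywhere on $B$.

We may thus fix $y\in B$ such that $q$ vanishes on its whole $\theta_B$-orbit. By Birkhoff's theorem for $\theta^{\pm1}$, we may also assume that the area of $C=C_y$ in $\{|s|\le t\}$ is $O(t)$. For each $l\ge1$, close up $C$ between the times $n_{-l}$ and $n_l$. By additivity the result has self-intersection zero. By Lemma~\ref{lem:close}, its support is a disjoint union of embedded $\pi_1$-injective tori. It agrees with $C$ on the complement of the seam, which is
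\[
U_l=T^3\times(s_1+n_{-l},\ s_0+n_l).
\]
These sets exhaust $\hM$. So the support of $C$ is a smooth, properly embedded surface. Let $\Sigma$ be one of its components.

\smallskip
\textbf{(2)} We claim that $\Sigma$ is $\pi_1$-injective in $\hM$. Let $\Sigma_0\subset\Sigma$ be a compact connected subsurface. For large $l$ it lies in one of the tori of the $l$-th closed-up cycle, say $\mathcal T_l$.

Suppose a boundary circle $\ell$ of $\Sigma_0$ bounds a disk $D\subset\mathcal T_l$. Then $\ell$ is contractible in $\hM$. Since $\pi_2(M_n)=0$ for all $n$, the $\w$-area of $D$ is determined by $\ell$, and so is bounded independently of $l$. If $D$ reached the seam, it would contain a $J$-holomorphic piece running from $\ell$ to one end of $U_l$. By the monotonicity lemma, the area of such a piece tends to infinity with $l$. So for large $l$, every such disk lies in $U_l$, and hence in $\Sigma$.

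Add all these disks to $\Sigma_0$. The result is a compact connected subsurface $\Sigma_1\subset\Sigma\cap\mathcal T_l$ which is a disk, an essential annulus, or all of $\mathcal T_l$. In each case $\Sigma_1$ is $\pi_1$-injective in $\mathcal T_l$, and therefore in $\hM$. Every loop in $\Sigma$ lies in some $\Sigma_0$, so the claim follows. As $\pi_1(\hM)=\Z^3$ is abelian and there are no holomorphic spheres, $\Sigma$ is a plane, an annulus, or a torus.

\smallskip
\textbf{(3)} Suppose $\Sigma$ is not compact. The functions
\[
\max\bigl(0,\ \min(1,\ 2-|s|/t)\bigr)
\]
have compact support on $\Sigma$, and they equal $1$ on any given compact set once $t$ is large. By the linear area growth, their Dirichlet integrals are $O(1/t)$. Hence $\Sigma$ is parabolic. A parabolic plane is $\C$, and a parabolic annulus is $\C^*$.
\end{proof}

\section{Surface bundles and Kodaira dimension}\label{sec:bundles}

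Let $(M,\w)$ be a closed connected symplectic $4$-manifold. If it is non-minimal, rational or ruled, then every tame $J$ has a holomorphic sphere \cite{McD}. Otherwise exactly one of the following holds \cite[Section 2]{Li}:
\begin{itemize}
\item $K$ is torsion (Kodaira dimension $0$);
\item $K^2=0$ and $K\cdot[\w]>0$ (Kodaira dimension $1$);
\item $K^2>0$ and $K\cdot[\w]>0$ (\textbf{general type}).
\end{itemize}
The Kodaira dimension depends only on the oriented diffeomorphism type of $M$ \cite[Theorem 2.4]{Li}. The next proposition is a standard application of Taubes' theorem, and we include its proof for completeness.

\begin{proposition}\label{prop:one}
If $K^2=0$ and $K\cdot[\w]>0$, then every tame $J$ has a holomorphic sphere or an embedded holomorphic torus.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:taubes} and Lemma~\ref{lem:tori}(ii), it is enough to show that $\SW^+(K)$ or $\SW^+(2K)$ is nonzero. We have $\SW^-(K)=\pm\SW^+(0)=\pm1$, which settles the case $b^+>1$.

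Let $b^+=1$. Then $b_1$ is even and $0=K^2=9-4b_1-b^-$, so $b_1$ is $0$ or $2$. Since $K\cdot[\w]>0$, we have $\SW^-(2K)=\pm\SW^+(-K)=0$. Now apply Theorem~\ref{thm:wall}. If $b_1=0$, or if $b_1=2$ and $K\cup\gamma_1\cup\gamma_2\ne0$, then $\SW^+(2K)\ne0$. In the remaining case $\SW^+(K)=\SW^-(K)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to find, in some covering space of $M$, a properly embedded $\pi_1$-injective holomorphic curve whose universal cover is $\C$. A component of its preimage in the universal cover of $M$ is then the required curve.

The manifold $M$ is aspherical, so it is minimal, is neither rational nor ruled, and has no holomorphic spheres. It fibers over the circle, so $\chi(M)=\sigma(M)=0$ and $K^2=0$. If $K$ is not torsion, Proposition~\ref{prop:one} gives an embedded holomorphic torus. This torus is $\pi_1$-injective by Lemma~\ref{lem:tori}(iii), and we are done.

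Suppose that $K$ is torsion. If $g\ge2$, Thurston's construction \cite{Thu} gives a symplectic form inducing the same orientation as $\w$, whose canonical class has degree $2g-2\ne0$ on a fiber. This contradicts the invariance of Kodaira dimension. So $g=1$.

Abelian subgroups of $\SL_2(\Z)$ are virtually cyclic, so the monodromy $\Z^2\to\SL_2(\Z)$ has nontrivial kernel. After passing to a finite cover of the base, we may assume that the monodromy around its second circle is trivial. Projection to the first circle then makes $M$ a $T^3$-bundle. Every diffeomorphism of $T^3$ is isotopic to a linear one \cite{Wal}, so $M$ is the mapping torus of an element of $\SL_3(\Z)$. Theorem~\ref{thm:cyl} now provides the curve.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kod}]
Holomorphic spheres and tori yield entire curves. So $M$ is minimal and is neither rational nor ruled, and Proposition~\ref{prop:one} excludes Kodaira dimension $1$. Hence $M$ is of general type or $K$ is torsion. Entire curves descend from covers, so by Theorem~\ref{thm:main} no finite cover of $M$ is a $T^2$-bundle over $T^2$.

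Finally, suppose that $K$ is torsion, $b_1=0$, $b^+=1$ and $b^-=9$. The intersection form is unimodular and indefinite, so there is an integral class $\gamma$ with $\gamma^2=0$ and $\gamma\cdot[\w]>0$. Then $\SW^-(\gamma)=\pm\SW^+(K-\gamma)=0$, and Theorem~\ref{thm:wall} gives $\SW^+(\gamma)=\pm1$. By Theorem~\ref{thm:taubes} and Lemma~\ref{lem:tori}(i), there is a holomorphic sphere or torus, a contradiction.
\end{proof}

We expect that case (ii) of Corollary~\ref{cor:kod} never occurs.

\begin{conjecture}\label{conj}
A closed symplectic $4$-manifold with a tame hyperbolic almost complex structure is of general type.
\end{conjecture}

This is a symplectic analogue of Kobayashi's conjecture that compact hyperbolic K\"ahler manifolds have ample canonical bundle. The main case that we leave open is the K3 surface. Our argument makes the caps negligible by passing to an infinite cover, so it gives no information there.

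\end{document}
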